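\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Similarity of composition operators]{Similarity of composition operators\\ with boundary Denjoy--Wolff point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the iterates of a hyperbolic self-map $\phi$ of the disk converge uniformly, at the rate prescribed by the angular derivative. We prove that a composition operator $C_{\psi}$ on $H^{2}$ is similar to $C_{\phi}$ only when $\psi$ is conjugate to $\phi$ by an automorphism. No smoothness or univalence is required, and $\psi$ is arbitrary. We obtain a companion result for parabolic maps, apply both results to rational symbols, and show that Blaschke products behave in the opposite way.
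\end{abstract}

\section{Preliminaries}

Every analytic self-map $\phi$ of the unit disk $\D$ induces a bounded \textit{composition operator} $C_{\phi}f=f\circ\phi$ on the Hardy space $H^{2}$, with
\begin{equation}\label{norm}
\frac{1}{1-|\phi(0)|^{2}}\leq\|C_{\phi}\|^{2}\leq\frac{4}{1-|\phi(0)|^{2}}.
\end{equation}
Write $\phi_{n}$ for the $n$th iterate of $\phi$. If $\phi$ fixes a point of $\D$, then $C_{\phi}$ is power bounded. Otherwise $\phi_{n}$ converges locally uniformly to a point $a$ of $\partial\D$, the \textit{Denjoy--Wolff point}, where the angular derivative satisfies $0<\phi'(a)\leq1$. The map is \textit{hyperbolic} if $\phi'(a)<1$ and \textit{parabolic} if $\phi'(a)=1$. In both cases $C_{\phi}$ has spectral radius $\phi'(a)^{-1/2}$ \cite[Theorem 2.1]{c}. We refer to \cite{cm} and \cite{d} for background.

It will be convenient to work in a half-plane. Let $\Pi_{x}=\{w:\RE w>x\}$ and $\Pi=\Pi_{0}$. The substitution $w=(a+z)/(a-z)$ turns $\phi$ into a self-map $\Phi$ of $\Pi$ with Denjoy--Wolff point $\infty$. With $\lambda=1/\phi'(a)$, the Julia--Carath\'eodory theorem says that $\RE\Phi(w)\geq\lambda\RE w$ and that $\Phi(w)/w\to\lambda$ as $w\to\infty$ nontangentially. Line (\ref{norm}) becomes
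\begin{equation}\label{powers}
\|C_{\Phi}^{n}\|^{2}\asymp|\Phi_{n}(1)+1|^{2}/\RE\Phi_{n}(1).
\end{equation}

Give the Hardy space $H^{2}(\Pi_{x})$ the norm $(\pi^{-1}\int|F(x+iy)|^{2}dy)^{1/2}$. For $x\geq0$, let $\HH_{x}$ consist of the functions $f$ for which $Jf=f/(w+1)$ belongs to $H^{2}(\Pi_{x})$, and let $\|f\|_{x}$ be the norm of $Jf$. Our substitution identifies $H^{2}$ with $\HH=\HH_{0}$. Note that
\begin{equation}\label{point}
\|f\|_{x}\leq\sup_{\Pi_{x}}|f|\qquad\text{and}\qquad|f(w)|\leq\frac{|w+1|}{2\sqrt{\RE w-x}}\,\|f\|_{x}.
\end{equation}
Let $e_{t}(w)=e^{-tw}$ for $t\geq0$. By the canonical factorization, a function $f$ in $\HH$ belongs to $e_{t}\HH$ if and only if $\limsup_{x\to\infty}x^{-1}\log|f(x)|\leq-t$.

We also need the following case of Valiron's construction \cite{v}.

\begin{lemma}[Valiron]\label{koenigs}
Suppose that $\lambda>1$ and $|\Phi_{n}(1)|=O(\lambda^{n})$. Then $\Phi_{n}/\lambda^{n}$ converges locally uniformly to a function $\sigma$ with $\sigma\circ\Phi=\lambda\sigma$ and $\RE\sigma(w)\geq\RE w$. Moreover $\sigma(Rw)/R\to w$ locally uniformly in $\Pi$ as $R\to\infty$.
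\end{lemma}

\begin{proof}
The sequence is normal and its real parts increase, so any two limit functions differ by a constant. Orbits tend to $\infty$ nontangentially, so every limit function satisfies $\sigma\circ\Phi=\lambda\sigma$. The constant is therefore $0$. Since $\sigma(\Phi_{n}(1))/\Phi_{n}(1)=\lambda^{n}\sigma(1)/\Phi_{n}(1)\to1$, the angular derivative of $\sigma$ at $\infty$ is $1$.
\end{proof}

We call $\sigma$ the \textit{Koenigs function} of $\Phi$. Throughout, $C$ denotes a constant that may change from line to line.

\section{Similarity}

Two maps are \textit{conjugate} if $\psi=\alpha^{-1}\circ\phi\circ\alpha$ for an automorphism $\alpha$ of $\D$. In that event $C_{\alpha}C_{\phi}=C_{\psi}C_{\alpha}$, so the operators are similar. A basic question, discussed in Chapter 9 of \cite{cm}, is whether composition operators can be similar for any other reason. In other words, how much of the function theory of $\phi$ is recorded by the operator theory of $C_{\phi}$?

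Earlier work on this question concerns symbols with a fixed point in $\D$. Campbell-Wright \cite{cw1,cw2} studied it for compact composition operators. There the nonzero eigenvalues are simple, which greatly restricts an intertwining operator. Jaoua \cite{j} and Bayart \cite{b} studied similarity to contractions and to isometries. Inner functions that fix the origin induce isometries \cite{n}, and the Wold decomposition shows that these are all unitarily equivalent, rotations aside.

When the Denjoy--Wolff point lies on $\partial\D$, the familiar invariants say very little. A recent theorem makes this point precise.

\begin{thm}[Chen and Gao \cite{chg}]\label{spectrum}
If $\phi$ is hyperbolic and is not an automorphism, then the spectrum and the essential spectrum of $C_{\phi}$ both equal $\{\mu:|\mu|\leq\phi'(a)^{-1/2}\}$.
\end{thm}

\noindent Furthermore, a whole annulus consists of eigenvalues of infinite multiplicity \cite{c}. Even for $\phi(z)=(1+z)/2$, there are translates of $C_{\phi}$ that are universal \cite{cn}: every Hilbert space operator is similar to a multiple of a restriction of such a translate. One might well expect operators of this kind to forget their symbols.

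We shall prove that they do not, provided the iterates converge uniformly. To be specific, we consider maps with Denjoy--Wolff point $a$ on $\partial\D$ that satisfy one of the following conditions.
\begin{itemize}
\item[(H)] The map is hyperbolic, and for all $n$
\[
C^{-1}\phi'(a)^{n}\leq|\phi_{n}(0)-a|\leq\|\phi_{n}-a\|_{\infty}\leq C\phi'(a)^{n}.
\]
\item[(P)] We have $\|\phi_{n}-a\|_{\infty}\to0$, and there is a number $b$ with $\RE b>0$ such that, as $z\to a$ in $\D$,
\[
\phi(z)=z+\tfrac{1}{2}\overline{a}b(z-a)^{2}+o(|z-a|^{2}).
\]
\end{itemize}
Condition (H) implies that Lemma \ref{koenigs} applies and that $\inf|\sigma|>0$. It holds whenever $\phi$ is hyperbolic, $\phi_{n}\to a$ uniformly, and $\phi(z)=a+\phi'(a)(z-a)+O(|z-a|^{1+\epsilon})$ for some $\epsilon>0$. Condition (P) says that $\inf|\Phi_{n}|\to\infty$ and that $\Phi(w)-w\to b$ as $w\to\infty$ in $\Pi$. Theorem \ref{main} classifies the resulting operators up to similarity. We know of no earlier result of this kind for these symbols.

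Our starting point is the study of adjoints by Cowen and Gallardo-Guti\'errez \cite{cg} and by Hammond, Moorhouse, and Robbins \cite{hmr}. For rational $\phi$, the formula in \cite{hmr} expresses $C_{\phi}^{\ast}f$ as a sum over the branches of $\phi^{-1}$, reflected in the circle, together with a term involving $f(0)$. It thus shows how $C_{\phi}^{\ast}$ moves the singularities of $f$. Near the Denjoy--Wolff point only one branch matters, and we use local versions of this principle, lines (\ref{local}) and (\ref{branch}), that do not require $\phi$ to be rational. Given an intertwining operator $X$, we examine the Cauchy transform of the functional $f\mapsto(Xf)(w)$, which is essentially $X^{\ast}$ applied to a reproducing kernel. The conjugacy can be read off from its singularities.

\section{Blaschke products}

Before turning to positive results, we show that some hypothesis is necessary.

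\begin{thm}\label{blaschke}
Let $\phi$ be a hyperbolic finite Blaschke product of degree at least $2$. Then $C_{\phi}$ is similar to $C_{\alpha}\oplus\phi'(a)^{1/2}S$, where $\alpha$ is a hyperbolic automorphism with $\alpha'(a)=\phi'(a)$ and $S$ is the unilateral shift of infinite multiplicity. In particular, the similarity class of $C_{\phi}$ depends only on $\phi'(a)$.
\end{thm}

\begin{proof}
We can write $\Phi(w)=\lambda w+i\beta+\sum m_{j}/(w-iy_{j})$, with $\beta$ and $y_{j}$ real and $m_{j}>0$. By Boole's identity, $\Phi/\lambda$ preserves Lebesgue measure on the imaginary axis. Hence $V=\lambda^{1/2}C_{\Phi}$ is an isometry of $H^{2}(\Pi)$. Let $H^{2}(\Pi)=M\oplus N$ be its Wold decomposition, with $M=\bigcap V^{n}H^{2}(\Pi)$. Two points with the same image under $\Phi$ give a difference of kernel functions in $\ker V^{\ast}$, so $V|_{N}$ is a shift of infinite multiplicity.

We claim that $M=\{F\circ\sigma:F\in H^{2}(\Pi)\}$. Composition with $\Phi_{n}/\lambda^{n}$ is isometric, so $F\circ\sigma$ belongs to $H^{2}(\Pi)$ whenever $F$ does. It belongs to $M$ because it equals $F(\lambda^{-n}\sigma)\circ\Phi_{n}$. Conversely, any $f$ in $M$ can be written $F_{n}\circ(\Phi_{n}/\lambda^{n})$ with $\|F_{n}\|=\|f\|$. Then $f=F\circ\sigma$ for any weak limit point $F$ of the $F_{n}$.

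Define $T:\HH\oplus N\to\HH$ by $T(F,h)=F\circ\sigma+h$. This bounded operator intertwines $C_{\lambda w}\oplus\lambda^{-1/2}V|_{N}$ with $C_{\Phi}$, so we need only show that it is bijective. Since $\infty$ is an attracting fixed point of a rational map, $\sigma(w)=w+O(1)$ is conformal near $\infty$, where it preserves the imaginary axis. If $T(F,h)=0$, then $F\circ\sigma$ is square integrable on the axis. Hence so is $F$, and $h$ belongs to $M\cap N$. Thus $h=0$ and $F=0$.

For surjectivity, it suffices to find, for each $f$ in $\HH$, some $F$ in $\HH$ with $f-F\circ\sigma$ in $H^{2}(\Pi)$. In disk coordinates $\sigma$ becomes a self-map $s$ that is conformal near $a$ and preserves the circle there. Let $F$ be the Cauchy integral of $f\circ s^{-1}$ over a small arc about $a$. Then $F$ belongs to $H^{2}$, and Cauchy's formula shows that $f\circ s^{-1}-F$ is analytic at $a$. Adding a constant to $F$, we can make this difference vanish at $a$. Then $(f-F\circ s)/(a-z)$ belongs to $H^{2}$, which is the required condition.
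\end{proof}

For example, $2w+1/w$ and $2w+1/w+1/(w-i)$ induce similar operators, although their degrees differ.

\section{Intertwining operators}

Let $X$ be a bounded injective operator on $\HH$. We define the \textit{speed} of $X$ to be the largest $c\geq0$ such that
\[
X(e_{t}\HH)\subseteq e_{ct}\HH\quad\text{for all }t\geq0.
\]
The speed is finite, since $Xe_{1}\neq0$. An operator with positive speed acts on functions that are only defined on smaller half-planes.

\begin{lemma}\label{extend}
If $X$ has speed $c>0$, then for each $x\geq0$ it extends to an operator from $\HH_{cx}$ to $\HH_{x}$ with norm at most $\|X\|$.
\end{lemma}

\begin{proof}
Let $Y=JXJ^{-1}$, and let $P_{t}$ be the orthogonal projection of $H^{2}(\Pi)$ onto the complement of $e_{t}H^{2}(\Pi)$. Then $P_{ct}Y=P_{ct}YP_{t}$, so $\|P_{ct}YF\|\leq\|X\|\|P_{t}F\|$. For $x>0$, the Paley--Wiener theorem gives
\[
\|F\|_{H^{2}(\Pi_{x})}^{2}=\int_{0}^{\infty}2xe^{-2xt}\|P_{t}F\|^{2}\,dt.
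\]
A change of variables shows that $\|Xf\|_{x}\leq\|X\|\|f\|_{cx}$, and $\HH$ is dense in $\HH_{cx}$.
\end{proof}

These extensions are compatible, and we denote them all by $X$. In particular,
\[
Q(w,u)=X\Bigl(\frac{1}{\,\cdot-u}\Bigr)(w)
\]
is analytic on the set where $w\in\Pi$ and $\RE u<c\RE w$.

We need two estimates of harmonic measure. The second is a weak form of the projection theorems of Beurling and Hall.

\begin{lemma}\label{disks}
For $0<\epsilon<1$ there is a constant $\kappa>0$ with the following property. Let $G_{n}$ be analytic on $\Pi$, with $|G_{n}|\leq M$ and $G_{n}\to G$ pointwise. Suppose that $z_{n}\to\infty$, that $\RE z_{n}\geq\epsilon|z_{n}|$, and that for some $\eta>0$ and all large $n$
\[
|G_{n}(z)|\leq e^{-\eta|z_{n}|}\quad\text{whenever }|z-z_{n}|\leq\epsilon|z_{n}|/2.
\]
Then $|G(z)|\leq Me^{-\kappa\eta\RE z}$ on $\Pi$.
\end{lemma}

\begin{proof}
Let $b_{n}(z)=(z-z_{n})/(z+\overline{z_{n}})$. The given disk contains the set $|b_{n}|\leq\epsilon/8$, whose harmonic measure at $z$ is
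\[
\frac{\log|b_{n}(z)|}{\log(\epsilon/8)}\geq\frac{2\RE z\RE z_{n}}{|z+\overline{z_{n}}|^{2}\log(8/\epsilon)}.
\]
Apply the two-constants theorem and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{curves}
There is an absolute constant $\kappa_{0}>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $v\geq0$ is superharmonic on $\Pi$, and $v\geq1$ on a curve in $\Pi$ joining $|w|=\rho$ to $|w|=2\rho$, then $v(3\rho/2)\geq\kappa_{0}$.
\item[(b)] If $f$ belongs to $\HH$, and $|f(w)|\leq e^{-\eta|w|}$ on a curve tending to $\infty$, then $f$ belongs to $e_{t}\HH$ for $t=2\kappa_{0}\eta/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the half-annulus between the two circles, and let $h$ be the harmonic measure in $A$ of its two straight sides. Remove from $A$ the curve and its reflection in the real axis. Unless $3\rho/2$ lies on the curve, it belongs to a symmetric component $\Omega$ of what remains. Since the curve separates the two straight sides, $\Omega$ reaches neither of them. The minimum principle gives $v(w)+v(\overline{w})\geq h(w)$ on $\Omega$, which proves (a).

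For (b), divide $f$ by the outer function with modulus $\max(1,|f|)$. The quotient $G$ has the same inner factor as $f$, and $|G|\leq\min(1,|f|)$. Part (a) shows that $|G(3\rho/2)|\leq e^{-\kappa_{0}\eta\rho}$ for all large $\rho$.
\end{proof}

Our test functions will be
\[
F_{t,\rho}(\zeta)=\exp\Bigl(-\frac{t\rho\zeta}{\rho+\zeta}\Bigr).
\]
This function is bounded for $\RE\zeta\geq-\rho/2$. On the closed right half-plane it satisfies $|F_{t,\rho}|\leq1$, it converges to $e_{t}$ as $\rho\to\infty$, and
\begin{equation}\label{small}
|F_{t,\rho}(\zeta)|\leq e^{-t\rho/2}\quad\text{whenever }|\zeta|\geq\rho.
\end{equation}

The next lemma says that $Q$ must be singular near the line $u=cw$. The idea behind it, that continuation in one variable spreads through the other, goes back to Hartogs and Bernstein.

\begin{lemma}\label{gain}
Suppose that $X$ has speed $c>0$. Let $0<\epsilon<1$, and let $z_{n}\to\infty$ with $\RE z_{n}\geq\epsilon|z_{n}|$. Then $Q$ cannot have uniformly bounded analytic continuations to the bidisks
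\[
|w-z_{n}|<\epsilon|z_{n}|,\qquad|u-cz_{n}|<\epsilon|z_{n}|.
\]
\end{lemma}

\begin{proof}
Suppose that it does. Fix $t>0$ and an analytic function $g$ with $|g(v)|\leq|v+1|^{-2}$ on $\Pi$. Write $R=|z_{n}|$ and $\rho=\epsilon R/4$. For $z$ in $\Pi$, define
\[
f_{z}(v)=F_{t,\rho}(v-cz)g(v),\qquad G_{n}(z)=\frac{(Xf_{z})(z+1)}{z+2}.
\]
We have $|f_{z}|\leq1$ on $\Pi_{c\RE z}$. By Lemma \ref{extend} and line (\ref{point}), the function $G_{n}$ is analytic and bounded by $\|X\|$. Dominated convergence shows that
\[
G_{n}(z)\to e^{ctz}X(e_{t}g)(z+1)/(z+2).
\]

Now suppose that $|z-z_{n}|\leq\epsilon R/(4+4c)$. Let $L$ be the line $\RE u=c(\RE z+\frac12)$. Applying $X$ to Cauchy's formula for $f_{z}$, we obtain
\[
(Xf_{z})(z+1)=\frac{1}{2\pi i}\int_{L}Q(z+1,u)f_{z}(u)\,du.
\]
Lemma \ref{extend}, with $x=\RE z+\frac34$, shows that $Q(z+1,u)=O(R)$ on $L$. Replace the part of $L$ inside the circle $|u-cz|=\rho$ with the arc of that circle to the right of $L$. This deformation takes place within the bidisk, and (\ref{small}) applies along the entire new contour. Hence $|G_{n}(z)|\leq Ce^{-t\rho/2}\leq e^{-t\epsilon R/9}$ for large $n$.

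By Lemma \ref{disks}, there is a number $c_{1}>c$, independent of $t$ and $g$, such that $X(e_{t}g)$ belongs to $e_{c_{1}t}\HH$. The functions $g$ span a dense subspace of $\HH$, so the speed of $X$ is at least $c_{1}$. This is a contradiction.
\end{proof}

\section{The main theorem}

We treat the two types of maps separately, beginning with the hyperbolic case. For the next three lemmas, assume that $\Phi$ and $\Psi$ satisfy the hypotheses of Lemma \ref{koenigs} with the same $\lambda$. Call their Koenigs functions $\sigma$ and $\tau$, respectively. Assume also that
\[
r=\inf_{\Pi}|\sigma|>0,
\]
and that $X$ is a bounded injective operator with $XC_{\Phi}=C_{\Psi}X$.

\begin{lemma}\label{speed}
The speed $c$ of $X$ is positive.
\end{lemma}

\begin{proof}
We first show that $\inf|\Phi_{n}|\geq\delta\lambda^{n}$ for some $\delta>0$ and all large $n$. Since $|\sigma|\geq r\lambda^{n}$ on $\Phi_{n}(\Pi)$, the positive harmonic function $v=2\RE\bigl(\sigma/(r\lambda^{n}+\sigma)\bigr)$ is at least $1$ on this set. The set is connected and unbounded. If it contains a point of modulus less than $\rho$, where $\rho\geq1$, then Lemma \ref{curves} gives $\kappa_{0}\leq v(3\rho/2)\leq C\rho/\lambda^{n}$. The claim follows.

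Fix $t>0$ and $g$ in the unit ball of $H^{\infty}(\Pi)$. Let $f_{n}=F_{t,\rho}\,g$ with $\rho=\delta\lambda^{n}$. Then $f_{n}\to e_{t}g$ in $\HH$, and (\ref{small}) shows that
\[
\|(Xf_{n})\circ\Psi_{n}\|=\|X(f_{n}\circ\Phi_{n})\|\leq\|X\|e^{-t\delta\lambda^{n}/2}.
\]
Since $\Psi_{n}/\lambda^{n}\to\tau$, there is an $\epsilon>0$ such that $\Psi_{n}$ maps the disk $|w-1|\leq\frac12$ over the disk of radius $\epsilon\lambda^{n}$ about $\lambda^{n}\tau(1)$, for all large $n$. On the latter disk $|Xf_{n}|\leq Ce^{-t\delta\lambda^{n}/2}$. Apply Lemma \ref{disks} to $(Xf_{n})(z+1)/(z+2)$. We find that $X(e_{t}g)$ belongs to $e_{c_{0}t}\HH$, where $c_{0}>0$ is independent of $t$ and $g$.
\end{proof}

Alongside $Q$, we consider the kernel
\[
K(w,U)=X\Bigl(\frac{1}{\sigma-U}\Bigr)(w).
\]
Since $\RE\sigma(v)\geq\RE v$, it is analytic for $\RE U<c\RE w$. The intertwining relation gives
\begin{equation}\label{homog}
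K(w,U)=\lambda K(\Psi(w),\lambda U),
\end{equation}
first for $\RE U<0$ and then by continuation. Because $\RE\Psi_{n}/\lambda^{n}$ increases to $\RE\tau$, this identity extends $K$ analytically to
\[
D=\{(w,U):w\in\Pi,\ \RE U<c\RE\tau(w)\}.
\]
Far from the origin, $K$ and $Q$ have the same singularities.

\begin{lemma}\label{compare}
Let $\KK$ be an open rectangle with compact closure in $\Pi$. For all large $R$ there is an analytic function $E$ on $R\KK\times R\KK$, bounded independently of $R$, such that
\begin{equation}\label{local}
K(w,\sigma(u))=\frac{Q(w,u)}{\sigma'(u)}+E(w,u)\quad\text{whenever }\RE\sigma(u)<c\RE w.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $L$ so that $2\delta(1+1/c)\leq\RE v\leq L-2$ on $\KK$. Write $\sigma(v)=v+P(v)$, where $\RE P\geq0$. Take $u$ in $R\KK$ and $v$ in $\Pi_{\delta R}$, with $R$ large. If $\RE\sigma(v)\geq LR$, then $|\sigma(v)-\sigma(u)|\geq R$. Otherwise the Schwarz--Pick lemma gives
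\[
|P(v)-P(u)|^{2}\leq\frac{\RE P(v)}{\RE v}\,\frac{\RE P(u)}{\RE u}\,|v-u|^{2}\leq\frac{L}{\delta}\,\frac{\RE P(u)}{\RE u}\,|v-u|^{2}.
\]
By Lemma \ref{koenigs}, $\RE P(u)/\RE u\to0$ uniformly on $R\KK$. Hence in either case
\[
|\sigma(v)-\sigma(u)|\geq\min(R,|v-u|/2).
\]
It follows that
\[
r_{u}(v)=\frac{1}{\sigma(v)-\sigma(u)}-\frac{1}{\sigma'(u)(v-u)}
\]
is analytic on $\Pi_{\delta R}$. It is bounded by $C/R$ for $|v-u|\geq\delta R$, and hence everywhere on $\Pi_{\delta R}$ by the maximum principle. Let $E(w,u)=(Xr_{u})(w)$ and apply Lemma \ref{extend}.
\end{proof}

For large $R$, Lemma \ref{koenigs} shows that $\sigma$ is univalent on the disk $|u-cR|<cR/2$. Using the inverse of this restriction, we can define
\[
g(w)=\sigma^{-1}(c\tau(w))=cw+o(R)\quad\text{for }|w-R|<R/4.
\]
This map is our candidate for the conjugacy.

\begin{lemma}\label{key}
\textup{(a)} We have $c\inf|\tau|\geq\inf|\sigma|$.

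\textup{(b)} For large $R$, we have $\RE g(w)\geq c\RE w$ whenever $|w-R|<R/4$.
\end{lemma}

\begin{proof}
We claim that $K$ cannot be continued across any point $(w_{0},c\tau(w_{0}))$. That is, no function $K^{\sharp}$ analytic on a neighborhood $N$ of such a point can agree with $K$ on $N\cap D$.

Suppose otherwise. After moving $w_{0}$ slightly and shrinking $N$, we may assume that $\tau'(w_{0})\neq0$ and that $K^{\sharp}$ is bounded. Let $R=\lambda^{n}$ and $z_{n}=R\tau(w_{0})$. For a small $\epsilon>0$ and all large $n$, there is a branch of $\Psi_{n}^{-1}$ on $|w-z_{n}|<\epsilon R$ with values near $w_{0}$. The function
\[
K_{n}(w,U)=R^{-1}K^{\sharp}(\Psi_{n}^{-1}(w),U/R)
\]
is analytic for $|w-z_{n}|<\epsilon R$ and $|U-cz_{n}|<2\epsilon R$. By (\ref{homog}), it agrees with $K$ where $\RE U<c\RE w$. Apply Lemma \ref{compare} with a rectangle containing $\tau(w_{0})$ and $c\tau(w_{0})$. The functions
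\[
\sigma'(u)\bigl(K_{n}(w,\sigma(u))-E(w,u)\bigr)
\]
are analytic and uniformly bounded for $|w-z_{n}|<\epsilon R$ and $|u-cz_{n}|<\epsilon R$. They agree with $Q$ on the nonempty open set where $\RE\sigma(u)<c\RE w$, and hence on the convex set where $\RE u<c\RE w$. This contradicts Lemma \ref{gain} and proves the claim.

To prove (a), observe that $1/(\sigma-U)$ is bounded on all of $\Pi$ when $|U|<r$. Thus $X(1/(\sigma-U))(w)$ is analytic on $\Pi\times\{|U|<r\}$. It agrees with $K$ for $\RE U<0$, and hence on the part of this set that lies in $D$. By the claim, $c|\tau(w_{0})|<r$ is impossible.

To prove (b), apply Lemma \ref{compare} with a rectangle containing the closed disks $|v-1|\leq\frac12$ and $|v-c|\leq c/2$. Suppose that $u_{0}=g(w_{0})$ satisfies $\RE u_{0}<c\RE w_{0}$. Then the right side of (\ref{local}) is analytic near $(w_{0},u_{0})$. Take any nearby $(w,u)$ for which $(w,\sigma(u))$ belongs to $D$, and move $u$ horizontally to the left. Since $\RE\sigma'>0$ on $R\KK$, both $\RE u$ and $\RE\sigma(u)$ decrease. Both sides of (\ref{local}) therefore remain analytic. After a distance $o(R)$ we reach the region $\RE\sigma(u)<c\RE w$, where they are equal. Hence they were equal at the starting point. The right side of (\ref{local}), with $u=\sigma^{-1}(U)$, thus continues $K$ across $(w_{0},c\tau(w_{0}))$. This contradicts the claim.
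\end{proof}

Applying these lemmas to both $X$ and $X^{-1}$ settles the hyperbolic case.

\begin{prop}\label{hyp}
Suppose that $\phi$ satisfies \textup{(H)} and that $\psi$ is any analytic self-map of $\D$. If $C_{\psi}$ is similar to $C_{\phi}$, then $\psi$ is conjugate to $\phi$.
\end{prop}

\begin{proof}
The operators have the same spectral radius, so $\psi$ is hyperbolic with the same $\lambda$. Transfer each map to $\Pi$ using its own Denjoy--Wolff point, and let $XC_{\Phi}=C_{\Psi}X$ with $X$ invertible. By (\ref{powers}),
\[
|\Psi_{n}(1)|\leq C\|C_{\Psi}^{n}\|^{2}\leq C\|C_{\Phi}^{n}\|^{2}\leq C\lambda^{n}.
\]
Thus $\Psi$ has a Koenigs function $\tau$, and the preceding lemmas apply to $X$. Lemma \ref{key}(a) shows that $\inf|\tau|>0$. Hence they also apply to $X^{-1}$, with the roles of $\Phi$ and $\Psi$ reversed. If $c$ and $c'$ are the speeds of $X$ and $X^{-1}$, then
\[
c\inf|\tau|\geq\inf|\sigma|\qquad\text{and}\qquad c'\inf|\sigma|\geq\inf|\tau|.
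\]
Therefore $cc'\geq1$. On the other hand, $e_{t}\HH=X^{-1}X(e_{t}\HH)\subseteq e_{cc't}\HH$, so $cc'=1$.

It follows that the map associated with $X^{-1}$, defined near $cR$, is the inverse of $g$. Two applications of Lemma \ref{key}(b) give $\RE g(w)=c\RE w$ near $w=R$. Hence $g(w)=cw+iy$ for some real $y$. This is an automorphism of $\Pi$, and $\sigma\circ g=c\tau$ throughout $\Pi$. Consequently
\[
\sigma\circ\Phi\circ g=\lambda c\tau=\sigma\circ g\circ\Psi.
\]
For large real $w$, both $\Phi(g(w))$ and $g(\Psi(w))$ equal $\lambda cw(1+o(1))$. They therefore lie in a disk on which $\sigma$ is univalent. We conclude that $\Phi\circ g=g\circ\Psi$.
\end{proof}

Next we consider parabolic maps. Here the speed is easier to find, because the subspaces $e_{t}\HH$ can be described in terms of the operator alone.

\begin{lemma}\label{decay}
If $\phi$ satisfies \textup{(P)}, then
\[
e_{t}\HH=\bigl\{f\in\HH:\limsup\|C_{\Phi}^{n}f\|^{1/n}\leq e^{-t\RE b}\bigr\}.
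\]
\end{lemma}

\begin{proof}
Condition (P) implies that $\RE\Phi_{n}\geq n\RE b-o(n)$ uniformly on $\Pi$. Since $C_{\Phi}$ has spectral radius $1$, the left side is contained in the right. Conversely, suppose that $f$ belongs to the right side but not the left. Then $f=e_{s}f_{0}$, where $s<t$ and $f_{0}$ belongs to no $e_{\epsilon}\HH$ with $\epsilon>0$. On the segment $I$ from $1$ to $\Phi(1)$, we have $\Phi_{n}/n\to b$ uniformly. Hence $|f_{0}|\leq e^{-(t-s)n\RE b+o(n)}$ on $\Phi_{n}(I)$. These arcs form a curve tending to $\infty$, so we have contradicted Lemma \ref{curves}(b).
\end{proof}

Lemma \ref{gain} is of no help in locating the conjugacy, since a parabolic map has no self-similarity under dilation. Instead we show that $X$ and $X^{-1}$ must have a singularity in common.

\begin{prop}\label{par}
Suppose that $\phi$ and $\psi$ both satisfy \textup{(P)}. If $C_{\psi}$ is similar to $C_{\phi}$, then $\psi$ is conjugate to $\phi$.
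\end{prop}

\begin{proof}
Let $b$ and $b'$ be the limits of $\Phi(w)-w$ and $\Psi(w)-w$. After conjugating $\Psi$ by a dilation, we may assume that $\RE b=\RE b'$. If $XC_{\Phi}=C_{\Psi}X$ with $X$ invertible, then Lemma \ref{decay} shows that $X$ and $X^{-1}$ have speed $1$. By Lemma \ref{extend}, the operators $Y=JXJ^{-1}$ and $Y^{-1}$ are uniformly bounded on the spaces $H^{2}(\Pi_{x})$ for $x\geq0$. Let $k_{u}(v)=1/(v-u)$. For $w$ in $\Pi$ and $\RE u<\RE w$, define
\[
q(w,u)=(Yk_{u})(w),\qquad\hat{q}(w,u)=(Y^{-1}k_{u})(w).
\]
Suppose that $0\leq x<\RE w$. By the Riesz representation theorem, $q(w,\cdot)$ belongs to the Hardy space of the half-plane $\RE u<x$, with norm at most $C(\RE w-x)^{-1/2}$, and
\[
(YF)(w)=\frac{1}{2\pi}\int_{\R}q(w,x+iy)F(x+iy)\,dy\quad\text{for }F\in H^{2}(\Pi_{x}).
\]
Likewise, if $x\geq0$ and $x>\RE u$, then $\hat{q}(\cdot,u)$ has norm at most $C(x-\RE u)^{-1/2}$ in $H^{2}(\Pi_{x})$. Consequently the formulas
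\[
\alpha_{\epsilon}(z)(y)=\sqrt{\epsilon}\,q(z+\epsilon,z+iy),\qquad\beta_{\epsilon}(z)(y)=\sqrt{\epsilon}\,\hat{q}(z+iy,z-\epsilon)
\]
define analytic functions from $\Pi$ to $L^{2}(\R)$ that are bounded independently of $\epsilon$. Evaluating the identity $YY^{-1}k_{z-\epsilon}=k_{z-\epsilon}$ at $z+\epsilon$, we see that
\begin{equation}\label{pairing}
\int_{\R}\alpha_{\epsilon}(z)(y)\,\beta_{\epsilon}(z)(y)\,dy=\pi.
\end{equation}

Call a measurable set $A\subseteq\R$ \textit{negligible} if one of the two functions $\alpha_{\epsilon}(z)$ and $\beta_{\epsilon}(z)$ tends to $0$ in $L^{2}(A)$ as $\epsilon\to0$, for every $z$ in $\Pi$. By the two-constants theorem, it is enough to have uniform convergence for $z$ in one small disk. Line (\ref{pairing}) shows that $\R$ is not a finite union of negligible sets.

Let $(\Theta,\Lambda)$ be either $(\Phi,\Psi)$ or $(\Phi_{2},\Psi_{2})$. We claim that the sets
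\begin{align*}
A&=\{y:\RE\Theta(z+iy)\leq\RE\Lambda(z)-\delta\text{ for all }z\in\Delta\},\\
B&=\{y:\RE\Theta(z+iy)\geq\RE\Lambda(z)+\delta\text{ for all }z\in\Delta\}
\end{align*}
are negligible whenever $\delta>0$ and $\Delta$ is a closed disk sufficiently far to the right.

Write $\omega_{\Theta}(w)=(\Theta(w)+1)/(w+1)$, and define $\omega_{\Lambda}$ similarly. The intertwining relation says that
\begin{equation}\label{weighted}
Y(\omega_{\Theta}\cdot F\circ\Theta)=\omega_{\Lambda}\cdot(YF)\circ\Lambda\quad\text{for }F\in H^{2}(\Pi).
\end{equation}
The functions $\Theta(w)-w$ and $\Lambda(w)-w$ are bounded on $\Pi_{1}$, say by $M$. Choose $x_{0}>2$ so that $\Theta'$, $\Lambda'$, $\omega_{\Theta}$, and $\omega_{\Lambda}$ are all within $\frac12$ of $1$ on $\Pi_{x_{0}-1}$. Let $\gamma=\omega_{\Theta}/\Theta'$. For $\RE u>x_{0}+1$, define
\[
r_{u}(v)=\frac{\omega_{\Theta}(v)}{\Theta(v)-\Theta(u)}-\frac{\gamma(u)}{v-u}.
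\]
Since $|\Theta(v)-\Theta(u)|\geq|v-u|/2$, these functions form a bounded analytic family in $H^{2}(\Pi_{x_{0}})$. On the line $\RE v=x_{0}$ we have
\[
r_{u}(v)=\frac{\omega_{\Theta}(v)-\gamma(u)}{v-u}+O(|v-u|^{-2}).
\]
The Cauchy kernel acts boundedly on $L^{2}$ between parallel lines, and the error is dominated by an integrable convolution kernel. Hence, for $x>x_{0}+1$ and any bounded functional $\ell$ on $H^{2}(\Pi_{x_{0}})$,
\begin{equation}\label{rem}
\int_{\R}|\ell(r_{x+iy})|^{2}\,dy\leq C\|\ell\|^{2}.
\end{equation}

Fix $w$ with $\RE w>x_{0}+M+3$. Taking $F=k_{U}$ in (\ref{weighted}) gives
\[
Y\Bigl(\frac{\omega_{\Theta}}{\Theta-U}\Bigr)(w)=\omega_{\Lambda}(w)\,q(\Lambda(w),U)
\]
for $\RE U<0$, and hence for $\RE U<\RE w$. Substituting $U=\Theta(u)$, we obtain
\begin{equation}\label{branch}
\gamma(u)\,q(w,u)=\omega_{\Lambda}(w)\,q(\Lambda(w),\Theta(u))-(Yr_{u})(w)
\end{equation}
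for $x_{0}+1<\RE u<x_{0}+2$. Since $\RE\Theta$ increases along horizontal lines, this identity persists as long as $\RE u<\RE w$ and $\RE\Theta(u)<\RE\Lambda(w)$.

Now let $\Delta$ lie in $\Pi_{x_{0}+M+4}$, and let $\epsilon<1$. In (\ref{branch}), take $w=z+\epsilon$ and $u=z+iy$, with $z$ in $\Delta$ and $y$ in $A$. The points $\Theta(z+iy)$ lie in the half-plane $\RE U<\RE\Lambda(w)-\delta/2$, on which $q(\Lambda(w),\cdot)$ has bounded Hardy norm. Because $\IM\Theta(z+iy)$ has derivative at least $\frac12$, the image of $dy$ is a Carleson measure for this half-plane. Together with (\ref{rem}), this shows that the right side of (\ref{branch}) is bounded in $L^{2}(A)$. Hence $\alpha_{\epsilon}(z)$ has norm $O(\sqrt{\epsilon})$ in $L^{2}(A)$.

For $B$, use the version of (\ref{branch}) for $Y^{-1}$, in which $\Theta$ and $\Lambda$ are interchanged. Take $w=z+iy$ and $u=z-\epsilon$. The first term on the right is bounded in $L^{2}(B)$ by the same Carleson estimate, now applied to $\hat{q}(\cdot,\Lambda(u))$. The second is a function of bounded norm in $H^{2}(\Pi_{x_{0}})$, evaluated along a vertical line. Hence $\beta_{\epsilon}(z)$ has norm $O(\sqrt{\epsilon})$ in $L^{2}(B)$, and the claim is proved.

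Consider the harmonic functions
\[
\RE\Phi_{j}(z+iy)-\RE\Psi_{j}(z),\qquad j=1,2.
\]
They depend continuously on $y$ in the compact space $\R\cup\{\infty\}$, where we interpret $\RE\Phi_{j}(z+i\infty)$ as $\RE(z+jb)$. If one of them is not identically zero for a given $y$, then the claim shows that $y$ has a negligible neighborhood. By compactness, both must vanish identically for some $y$.

If $y=\infty$, then $\Psi$ is a translation. If $y$ is finite, we may conjugate $\Phi$ by a vertical translation and assume that $y=0$. Then $\Phi=\Psi+i\eta$ for some real $\eta$, and the equation for $j=2$ shows that $\Psi(v+i\eta)-\Psi(v)$ is constant. Since $\Psi(v)-v$ has a limit at $\infty$, this function has period $i\eta$, and it is constant unless $\eta=0$. Thus either the maps are conjugate or $\Psi$ is a translation. By symmetry, either they are conjugate or $\Phi$ is a translation.

It remains to consider $\Phi(w)=w+b$ and $\Psi(w)=w+b'$. The spectrum of $C_{\Phi}$ is then $\{e^{-tb}:t\geq0\}\cup\{0\}$, and likewise for $C_{\Psi}$ \cite[Section 6]{c}. Since the spectra coincide and $\RE b=\RE b'$, we have $b=b'$.
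\end{proof}

Propositions \ref{hyp} and \ref{par} together give our principal result.

\begin{thm}\label{main}
Let $\phi$ and $\psi$ be analytic self-maps of $\D$. Suppose either that $\phi$ satisfies \textup{(H)} or that both maps satisfy \textup{(P)}. Then $C_{\phi}$ and $C_{\psi}$ are similar on $H^{2}$ if and only if $\psi=\alpha^{-1}\circ\phi\circ\alpha$ for some automorphism $\alpha$ of $\D$.
\end{thm}

For rational symbols, no hypothesis on $\psi$ is needed in either case.

\begin{cor}\label{rational}
Let $\phi$ and $\psi$ be rational self-maps of $\D$. Suppose that $\phi$ is not a Blaschke product, and that its only periodic point in $\overline{\D}$ is a point $a$ on $\partial\D$. If $\phi'(a)=1$, suppose also that $\RE(a\phi''(a))\neq0$. Then $C_{\phi}$ and $C_{\psi}$ are similar if and only if $\phi$ and $\psi$ are conjugate.
\end{cor}

\begin{proof}
Only finitely many points of $\partial\D$ are mapped to $\partial\D$. Hence every orbit in $\overline{\D}$ enters $\D$ or lands on $a$, and so converges to $a$. The convergence is uniform on a neighborhood of $a$ in $\overline{\D}$. This is clear if $\phi'(a)<1$. If $\phi'(a)=1$, it holds because $\Phi(w)=w+b+O(1/w)$, where $b=a\phi''(a)$ has positive real part. By compactness, $\phi_{n}\to a$ uniformly on $\D$. Thus $\phi$ satisfies (H) or (P).

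Suppose that $\phi$ satisfies (P) and that $XC_{\phi}=C_{\psi}X$ with $X$ invertible. We must show that $\psi$ satisfies (P). By (\ref{powers}), we have $\|C_{\psi}^{n}\|^{2}\asymp n$. Hence $\psi$ is parabolic, say with Denjoy--Wolff point $a'$. Write $\Psi(w)=w+b'+O(1/w)$, so that $\Psi_{n}/n\to b'$ locally uniformly. The nonzero function $f=Xe_{t}$ satisfies $\limsup\|C_{\Psi}^{n}f\|^{1/n}\leq e^{-t\RE b}$. If $b'=0$, then $\log|f(w)|/|w|\to-\infty$ along the curve constructed in Lemma \ref{decay}, which is impossible by Lemma \ref{curves}(b). Thus $b'\neq0$, and (\ref{powers}) shows that $\RE b'>0$.

Choose $L\geq2$ with $|\psi'|\leq L$ on $\D$, and choose $t$ with $Le^{-t\RE b}<1$. Let $S_{n}$ be the image of the disk $|z|\leq1-L^{-2n}$ under $\psi_{n}$, viewed as a subset of $\Pi$. Then $\sup_{S_{n}}|f|\leq L^{n}\|C_{\Psi}^{n}f\|\to0$. Suppose that the decreasing sequence $\|\psi_{n}-a'\|_{\infty}$ does not tend to $0$. Since $|\psi_{n}'|\leq L^{n}$, the sets $S_{n}$ then meet a fixed bounded set for all large $n$. They are also connected and contain $\Psi_{n}(1)$. Applying Lemma \ref{curves}(a) to $-\log|G|$, with $G$ as in the proof of that lemma, we find that $f(x)=0$ for all large real $x$. This is a contradiction.
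\end{proof}

The proofs also yield information about the commutant. The subspaces in the next result are known to be invariant for $C_{\phi}$ (see \cite{cwa}).

\begin{cor}
If $\phi$ satisfies \textup{(H)} or \textup{(P)}, then for each $t>0$ the subspace $\exp\bigl(-t\frac{a+z}{a-z}\bigr)H^{2}$ is invariant under every operator that commutes with $C_{\phi}$.
\end{cor}

\begin{proof}
After adding a scalar, we may assume that the commuting operator is invertible. Its speed is at least $1$, by Lemma \ref{key}(a) or Lemma \ref{decay}.
\end{proof}

\section{Further examples}

We close with several illustrations of Theorem \ref{main}. It is useful to note that (H) holds whenever $\Phi(w)=\lambda w+p(w)$, where $\lambda>1$, $\inf\RE p>0$, and $p$ is bounded on $\Pi_{1}$.

\begin{ex}
The map $\phi(z)=sz+1-s$, with $0<s<1$, satisfies (H). Therefore the only composition operators similar to $C_{\phi}$ are those induced by hyperbolic linear fractional non-automorphisms with derivative $s$ at the Denjoy--Wolff point. Condition (H) also holds for maps with no boundary regularity at all, such as $\Phi(w)=2w+2+I(w)$ with $I$ an arbitrary inner function.
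\end{ex}

\begin{ex}
The maps $\Phi(w)=2w+1+t/(w+1)$, for $t\geq0$, satisfy (H). Comparing poles shows that no two of them are conjugate. They induce a continuum of pairwise nonsimilar operators, all of which have the same spectrum and essential spectrum by Theorem \ref{spectrum}.
\end{ex}

\begin{ex}
Let $A(w)=w+1$ and $B(w)=2w+1/w$, and consider
\[
\Phi=A\circ B=2w+1+\frac{1}{w},\qquad\Psi=B\circ A=2w+2+\frac{1}{w+1}.
\]
The two operators are products of the same factors in opposite orders. Their Koenigs functions satisfy $\tau\circ B=2\sigma$, so they even have the same image up to a dilation. Nevertheless $\Phi$ has a finite pole on $\partial\Pi$ and $\Psi$ does not, so the operators are not similar. Observe that $C_{B}$ itself is similar to many other composition operators, by Theorem \ref{blaschke}.
\end{ex}

\begin{ex}
The adjoint of the operator induced by
\[
\phi(z)=\frac{z^{2}-6z+9}{z^{2}-10z+13}
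\]
was computed by Bourdon, and again in \cite{hmr}. Here $\Phi(w)=w+4+1/(w+1)$, so (P) holds. By Corollary \ref{rational}, the conjugates of $\phi$ are the only rational maps that induce operators similar to $C_{\phi}$.
\end{ex}

Our results do not settle the similarity problem for every symbol. In particular, they leave open the case of a rational map that is not inner but has a repelling periodic point on $\partial\D$.

\end{document}
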